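\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{statement}[theorem]{Statement}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bh}{\mathbb H}
\newcommand{\geg}{\mathfrak g}
\newcommand{\Cone}{\mathcal C}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Product formulae for two Siegel modular forms]
{An elementary proof of the product formulae for the Siegel forms
correcting two Lorentzian Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gritsenko and Nikulin expanded the product $\Delta_5$ of the ten even
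theta-constants, and a paramodular form of weight $2$, into infinite
products. This gave the root multiplicities of two generalized Kac--Moody
superalgebras. We prove both formulae using modular forms in genus one
only. If the two sides were different, we would obtain a Laurent polynomial
whose order of vanishing at $1$ is too large for its degree.
The proof needs no analytic continuation, divisors, Koecher principle,
or dimensions of spaces of Jacobi forms. Convergence of the products
is a consequence of the identities.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the results to be proved. In \cite{GN1}, V.~Gritsenko and
V.~Nikulin considered the Kac--Moody algebras with symmetrized Cartan matrices
\begin{equation}\label{G}
G_1=\begin{pmatrix}2&-2&-2\\-2&2&-2\\-2&-2&2\end{pmatrix},\qquad
G_2=\begin{pmatrix}4&-4&-12&-4\\-4&4&-4&-12\\-12&-4&4&-4\\-4&-12&-4&4
\end{pmatrix}.
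\end{equation}
They added imaginary simple roots so that the denominator functions became
Siegel cusp forms, and they determined the root multiplicities by
expanding these forms into infinite products.

The two cases will be indexed by $t=1,2$. We put $k=6/t-1$, so that $k=5$ or
$2$. For $Z=\sm{\tau}{z}{z}{\omega}$ in the Siegel half-space $\bh_2$ we write
\[
e(x)=\exp(2\pi ix),\qquad q=e(\tau),\quad r=e(z),\quad s=e(t\omega).
\]
Let $\eta=q^{1/24}\prod_{n\ge1}(1-q^n)$ and
$\vartheta=\sum_{L\in\bz}\bigl(\frac{-4}{L}\bigr)q^{L^2/8}r^{L/2}$, and let
\[
\psi_t=\eta^{2k-1}\vartheta
=\sum_{N\equiv1\,(2t),\ L\equiv 1\,(2)}g_t(N,L)\,q^{N/2t}r^{L/2}.
\]
In the notation of \cite{EZ}, let
\[
\phi_{0,1}=\frac{\phi_{12,1}}{\eta^{24}},\qquad
\phi_{0,2}=\frac{E_4E_{4,1}^2-E_{6,1}^2}{288\,\eta^{24}}.
\]
All we use about $\phi_{0,t}$ is that it is a weak Jacobi form of weight $0$
and index $t$ whose expansion begins as follows:
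\begin{equation}\label{phi}
\phi_{0,t}=\sum_{n\ge0,\ l\in\bz}f_t(n,l)\,q^nr^l=(r+2k+r^{-1})+O(q).
\end{equation}
For odd $a$ put $\varepsilon_1(a)=1$ and
$\varepsilon_2(a)=\bigl(\frac{-4}{a}\bigr)$. We consider the sum and the product
\begin{align}
S_t&=\sum_{\substack{N,M>0,\ L\equiv1\,(2)\\N\equiv M\equiv1\,(2t)}}\
\sum_{a\mid(N,L,M)}\varepsilon_t(a)\,a^{k-1}
g_t\Bigl(\frac{NM}{a^2},\frac La\Bigr)\,q^{N/2t}r^{L/2}s^{M/2t},\label{S}\\
P_t&=(qs)^{1/2t}r^{1/2}\prod_{(n,l,m)>0}(1-q^nr^ls^m)^{f_t(nm,l)}.\label{P}
\end{align}
The product is over the integral triples with $n,m\ge0$, subject to $l<0$ when
$n=m=0$. Let $\Delta_5$ be the product of the ten even theta-constants of
genus two. The main identities of \cite{GN1} (Theorem~4.1, (4.13) and (5.14)
there) are
\begin{equation}\label{main}
\tfrac1{64}\Delta_5=P_1=S_1,\qquad P_2=S_2.
\end{equation}
The form $F_2$ of \cite{GN1} is $S_2$ with $z$ replaced by $-z$.
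We prove \eqref{main} in Theorems~\ref{thm1} and~\ref{thm2}. In
Theorem~\ref{thm3} we deduce that these are denominator identities, with root
multiplicities $f_t(nm,l)$.

\smallskip

The idea is as follows. Each series in \eqref{main} is visibly symmetric in $q$
and $s$. Apart from the factor $(qs)^{1/2t}$, its coefficient at $q^ns^m$ is
visibly a Laurent polynomial in $r$ (times $r^{1/2}$) of width at most
$4(n+m)+1$. Suppose that the difference of two sides vanishes at $z=0$ to the
exact order $\nu$. Its leading Taylor coefficients give modular forms of weight
$\nu-1$ for $SL_2(\bz)$, and for suitable $n\ge m\ge1$ we get the
contradiction
\[
12n\le\nu-1\le4(n+m).
\]
The formula for $\Delta_5$ is proved in this way in \S\S\,1--3. It rests on
three classical facts: the triple product identity, the transformation of
Jacobi's four theta-series, and the bound $w/12$ for the order at infinity of
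a non-zero modular form of weight $w$.

\smallskip

Let us compare this with earlier work. In \cite{GN1} the product is shown to
converge near the cusp and to transform like $\Delta_5$. To identify the two
functions one must continue the product holomorphically to $\bh_2$. The
continuation and the divisor are supplied by the theory of R.~Borcherds
(\cite{Bo2}, \cite{Bo3}; see \cite[Theorem~2.1]{GN2} and \cite{Ku}). Comparison
of divisors followed by the Koecher principle has become the standard proof of
such identities (see, for example, \cite{WW}).

The closest predecessor of our argument is the method of H.~Aoki \cite{A},
extended to paramodular levels $2,3,4$ by T.~Ibukiyama, C.~Poor and D.~Yuen
\cite{IPY}. See \cite{BR}, \cite{AIP} for the general theory, and \cite{OP} for a
related characterization of $\Delta_5^{-2}$. Aoki observed that the first
non-zero term of a symmetric formal series of Jacobi forms vanishes to high
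order in $q$, and he estimated the spaces of such Jacobi forms by their Taylor
coefficients. The use of formal series, of the symmetry and of Taylor
coefficients is taken from there (compare also \cite[\S\,3]{EZ} and \cite{vdG}).
Our simplification is that the terms need not be known to be Jacobi forms.
The degree of a polynomial replaces the elliptic transformation law of these
terms, the count of their zeros on an elliptic curve, and the dimension
estimates. Also, we divide by the first term, so that neither the weight nor
the multiplier system of $\Delta_5$ has to be known.

We keep two devices from \cite{GN1}. One is the expression of the logarithm of a
product by Hecke operators, which goes back to \cite{Bo2}. The other is the
choice of simple roots in \S\,5. The sums \eqref{S} are liftings of H.~Maass
\cite{M} and Gritsenko \cite{G}, \cite{GN2}. We prove what we need about all of
these.

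\section{Jacobi theta-series and Hecke operators}

For $\alpha,\beta\in\{0,1\}$ put
\[
\theta_{\alpha\beta}(\tau,z)=\sum_{u\equiv\alpha\,(2)}
(-1)^{\beta(u-\alpha)/2}q^{u^2/8}r^{u/2}.
\]
The function $\theta_{11}=\vartheta$ is odd in $z$, and the other three are even.
With the second index read modulo $2$, Jacobi's transformation formulae are
\begin{equation}\label{jac}
\begin{aligned}
\theta_{\alpha\beta}(\tau+1,z)&=e(\alpha/8)\,\theta_{\alpha,\alpha+\beta+1}(\tau,z),\\
\theta_{\alpha\beta}(-1/\tau,z/\tau)&=(-i)^{\alpha\beta}\sqrt{-i\tau}\;
e(z^2/2\tau)\,\theta_{\beta\alpha}(\tau,z).
\end{aligned}
\end{equation}
With $\pm=(-1)^\beta$, the triple product identity reads
\begin{equation}\label{triple}
\begin{aligned}
\theta_{0\beta}&=\prod_{n\ge1}(1-q^n)(1\pm q^{n-1/2}r)(1\pm q^{n-1/2}r^{-1}),\\
\theta_{1\beta}&=q^{1/8}(r^{1/2}\pm r^{-1/2})
\prod_{n\ge1}(1-q^n)(1\pm q^nr)(1\pm q^nr^{-1})
\end{aligned}
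\end{equation}
(see \cite[Ch.~I]{Mu}). Hence $\vartheta=2\pi iz\,\eta^3+O(z^3)$, and
\begin{equation}\label{dup}
\prod_{\alpha,\beta}\theta_{\alpha\beta}(\tau,z/2)=\eta^3\vartheta(\tau,z),
\qquad(\theta_{00}\theta_{01}\theta_{10})(\tau,0)=2\eta^3.
\end{equation}
The first equality is the product of the four formulae \eqref{triple}. For the
second, divide the first by $\vartheta(\tau,z/2)$ and let $z\to0$.

Let $\bh$ be the upper half-plane. We say that a meromorphic function $\xi$ on
$\bh\times\bc$ has \emph{weight} $w\in\bz$, \emph{index} $p$ and \emph{character}
$\chi$ if
\begin{equation}\label{law}
\xi\Bigl(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d}\Bigr)
=\chi(\gamma)\,(c\tau+d)^w\,e\Bigl(\frac{pcz^2}{c\tau+d}\Bigr)\,\xi(\tau,z)
\end{equation}
for all $\gamma=\sm abcd\in SL_2(\bz)$. When no character is mentioned, it is
trivial. Nothing is required about the translation $z\mapsto z+\tau$.
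The next lemma is standard (compare \cite[\S\,4]{EZ}). Until \S\,4 we need only
the case $Q=1$.

\begin{lemma}\label{hecke}
Let $\xi$ have weight $w$, index $p$ and a character $\chi$ which factors through
$SL_2(\bz/Q\bz)$. For a positive integer $M\equiv1\pmod Q$, the function
\[
\xi|V_M=M^{w-1}\sum_{\substack{ad=M\\0\le b<d}}
\chi\sm a{Qb}0d^{-1}d^{-w}\,\xi\Bigl(\frac{a\tau+Qb}d,az\Bigr)
\]
has weight $w$, index $Mp$ and character $\chi$.
\end{lemma}

\begin{proof}
Matrices $A=\sm abcd$ of positive determinant act on functions on the right by
\[
(h|A)(\tau,z)=(c\tau+d)^{-w}\,
h\Bigl(\frac{a\tau+b}{c\tau+d},\frac{z\det A}{c\tau+d}\Bigr).
\]
Put $h=\exp(\pi pz^2/\operatorname{Im}\tau)\,\xi$. Since
$c\bar\tau+d=c\tau+d-2ic\operatorname{Im}\tau$, the law \eqref{law} is equivalent to
$h|\gamma=\chi(\gamma)h$. So, for an integral matrix $A$ of determinant $M$, the
function $\chi(A)^{-1}h|A$ depends only on the coset $SL_2(\bz)A$. Let $H$ be its
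sum over all cosets. Right multiplication by $\gamma$ permutes the cosets, so
$H|\gamma=\chi(\gamma)H$. As $Q$ is prime to $M$, the matrices in the lemma
represent the cosets, and they give
$M^{w-1}H=\exp(\pi Mpz^2/\operatorname{Im}\tau)\,(\xi|V_M)$.
\end{proof}

\section{Symmetric series and their uniqueness}

Fix $t$. We consider formal series
\[
F=\sum_{n,m\ge0}A_{n,m}(r)\,q^{n+1/2t}s^{m+1/2t}
=\sum_{m\ge0}F_m(\tau,z)\,s^{m+1/2t}
\]
in which each $F_m$ converges locally uniformly on $\bh\times\bc$. No convergence
in $s$ is assumed. We call $F$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $A_{n,m}=A_{m,n}$;
\item[(b)] $A_{n,m}$ is a linear combination of the $r^y$ with $y\in\frac12+\bz$
and $|y|\le2(n+m)+1$;
\item[(c)] $F_0=\psi_t$;
\item[(d)] $F_m/F_0$ has weight $0$ and index $tm$.
\end{enumerate}

\begin{lemma}\label{key}
For each $t$ there is at most one admissible series.
\end{lemma}

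\begin{proof}
Suppose that $F\ne F'$ are admissible, and let $B_{n,m}(r)$ be the coefficients of
$F-F'$. Let $\nu$ be the least order of vanishing at $z=0$ among the functions
$B_{n,m}(e(z))$, and let $b_{n,m}=b_{m,n}$ be their Taylor coefficients at $z^\nu$.
Since $\psi_t=2\pi iz\,\eta^{12/t}+O(z^3)$, we have
\[
\frac{F_m-F'_m}{\psi_t}=h_m(\tau)\,z^{\nu-1}+O(z^\nu),\qquad
h_m=\frac{\sum_{n\ge0}b_{n,m}q^n}{2\pi i\prod_{j\ge1}(1-q^j)^{12/t}}.
\]
The function $h_m$ is holomorphic for $|q|<1$. By (d), the left hand side satisfies
\eqref{law} with $w=0$ and $\chi=1$. Comparing the coefficients at $z^{\nu-1}$, we
see that $h_m$ is a modular form of weight $\nu-1$ for $SL_2(\bz)$.

Choose $b_{n,m}\ne0$ with $n+m$ minimal. By (a) we may take $n\ge m$, and $m\ge1$
by (c). The form $h_m$ has order exactly $n$ at infinity, so $12n\le\nu-1$.
By (b), $r^{2(n+m)+1/2}B_{n,m}(r)$ is a non-zero polynomial of degree at most
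$4(n+m)+1$. It has a zero of order $\nu$ at $r=1$. Therefore
\[
12n\le\nu-1\le4(n+m)\le8n,
\]
which is impossible for $n\ge1$.
\end{proof}

\section{The product formula for $\Delta_5$}

Put $f_t(n,l)=0$ for $n<0$. As $\phi_{0,t}$ is a Jacobi form of even weight and
index $t$,
\begin{equation}\label{ell}
f_t(n,-l)=f_t(n,l)=f_t(n+jl+tj^2,\ l+2tj)\qquad(j\in\bz).
\end{equation}
Choosing $j$ with $|l+2tj|\le t$, we see that
\begin{equation}\label{supp}
f_t(n,l)\ne0\quad\Longrightarrow\quad l^2\le4tn+t^2.
\end{equation}
Consequently
\begin{equation}\label{cone}
f_t(nm,l)\ne0,\quad n,m\ge0,\quad n+m>0
\quad\Longrightarrow\quad|l|\le\sqrt3\,(n+m).
\end{equation}
Indeed, if $nm=0$ then $|l|\le1$ by \eqref{phi}. Otherwise
$l^2\le8nm+4\le12nm\le3(n+m)^2$.

\begin{proposition}\label{propP}
The formal product $P_t$ is admissible for $t=1,2$.
\end{proposition}

\begin{proof}
Separating the factor with $n=m=0$, we write
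\begin{equation}\label{Pi}
P_t=(qs)^{1/2t}(r^{1/2}-r^{-1/2})\,\Pi,\qquad
\Pi=\prod_{\substack{n,m\ge0,\ l\in\bz\\n+m>0}}(1-q^nr^ls^m)^{f_t(nm,l)}.
\end{equation}
Now (a) is clear. The inequality $|l|\le2(n+m)$ is preserved under multiplication
of monomials, so \eqref{cone} gives (b). By \eqref{phi} and \eqref{triple}, the
coefficient of $s^{1/2t}$ is
\[
q^{1/2t}(r^{1/2}-r^{-1/2})\prod_{n\ge1}(1-q^nr)(1-q^n)^{2k}(1-q^nr^{-1})
=\eta^{2k-1}\vartheta,
\]
which is (c). The logarithm of the product of the factors with $m>0$ is
\[
-\sum_{a,d\ge1}\frac1a\sum_{n,l}f_t(nd,l)\,q^{an}r^{al}s^{ad}
=-\sum_{M\ge1}(\phi_{0,t}|V_M)\,s^M,
\]
because the sum over $b$ in Lemma~\ref{hecke} selects the exponents divisible by
$d$. So $F_m/F_0$ is a finite linear combination of products
$\prod_i(\phi_{0,t}|V_{M_i})$ with $\sum_iM_i=m$. This proves the convergence of
$F_m$, and Lemma~\ref{hecke} gives (d).
\end{proof}

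Now let $t=1$. The theta-constants of genus two are
\begin{align}
\Theta_{\alpha\beta,\alpha'\beta'}
&=\sum_{u\equiv\alpha,\ v\equiv\alpha'\,(2)}
(-1)^{\beta(u-\alpha)/2+\beta'(v-\alpha')/2}\,q^{u^2/8}r^{uv/4}s^{v^2/8}\label{T1}\\
&=\sum_{v\equiv\alpha'\,(2)}(-1)^{\beta'(v-\alpha')/2}\,
\theta_{\alpha\beta}(\tau,vz/2)\,s^{v^2/8},\label{T2}
\end{align}
and $\Delta_5$ is the product of the ten with $\alpha\beta=\alpha'\beta'$.

\begin{proposition}\label{propD}
The series $\frac1{64}\Delta_5$ is admissible for $t=1$.
\end{proposition}

\begin{proof}
The interchange of $q$ and $s$ permutes the ten factors. This gives (a).

The shift $\tau\mapsto\tau+1$ permutes the factors and multiplies the four with
$\alpha=1$ by $e(1/8)$. The shift $z\mapsto z+1$ multiplies the general term of
\eqref{T1} by $i^{uv}$. So it replaces $(\beta,\beta')$ by
$(\beta+\alpha',\beta'+\alpha)$ and multiplies the two factors with
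$\alpha=\alpha'=1$ by $i$. Thus both shifts change the sign of $\Delta_5$. Together
with (a), this shows that the monomials of $\Delta_5$ have the form
$q^{n+1/2}r^ys^{m+1/2}$ with integers $n,m\ge0$ and $y\in\frac12+\bz$. The inequality
$|uv|/4\le(u^2+v^2)/8$ gives $|y|\le n+m+1$, and (b) follows.

By \eqref{T2}, the six factors with $\alpha'=0$ begin with
$\theta_{\alpha\beta}(\tau,0)$, each even $\theta_{\alpha\beta}$ occurring twice. The
four with $\alpha'=1$ begin with $2\theta_{\alpha\beta}(\tau,z/2)s^{1/8}$, each
$\theta_{\alpha\beta}$ occurring once. By \eqref{dup}, $\Delta_5$ begins with
$(2\eta^3)^2\cdot16\eta^3\vartheta\,s^{1/2}=64\,\psi_1s^{1/2}$. This is (c).

For $\gamma=\sm abcd\in SL_2(\bz)$ consider the substitution
\begin{equation}\label{star}
\gamma^*:\ (\tau,z,\omega)\longmapsto
\Bigl(\frac{a\tau+b}{c\tau+d},\ \frac z{c\tau+d},\
\omega-\frac{cz^2}{c\tau+d}\Bigr).
\end{equation}
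Apply it to \eqref{T2}. In each term, the exponential in $z^2$ produced by
\eqref{jac} cancels the one produced by $s^{v^2/8}$. The pairs $(\alpha,\beta)$ are
permuted, and $(1,1)$ is fixed. So $\gamma^*$ permutes the ten factors up to
multipliers depending only on $\tau$. Hence it multiplies all the terms
$F_ms^{m+1/2}$ by one and the same function of $\tau$. The quotient $(F_m/F_0)s^m$
is therefore invariant, which is (d).
\end{proof}

Lemma~\ref{key} and these two propositions give

\begin{theorem}\label{thm1}
As formal series,
\[
\tfrac1{64}\Delta_5=(qrs)^{1/2}\prod_{(n,l,m)>0}(1-q^nr^ls^m)^{f_1(nm,l)}.
\]
\end{theorem}

Convergence is treated for both products together in the next section.

\section{The arithmetic lifting and the second product formula}

Every monomial $q^xr^y$ of $\psi_t$ satisfies $y^2<2x$. It follows from \eqref{S} that
\begin{equation}\label{pos}
y^2<4t\,xx'\quad\text{for every monomial $q^xr^ys^{x'}$ of $S_t$.}
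\end{equation}
Since $\psi_t$ is the product of $\vartheta$ and a power of
$\eta^3=(2\pi i)^{-1}\partial_z\vartheta(\tau,0)$, the coefficients of $\psi_t$ and
of $S_t$ are integers of at most polynomial growth. So $S_t$ is holomorphic on
$\bh_2$.

\begin{theorem}\label{thm2}
For $t=1,2$ we have $S_t=P_t$ as formal series, and all $f_t(n,l)$ are integers.
There is a constant $C$ such that $P_t$ converges absolutely to $S_t$ in the
neighbourhood $\operatorname{Im}Z>C\cdot1_2$ of the cusp.
\end{theorem}

\begin{proof}
\emph{The formal identity.} By Lemma~\ref{key} and Proposition~\ref{propP}, it is
enough to show that $S_t$ is admissible. Properties (a) and (c) are read off from
\eqref{S}. By \eqref{pos}, $|y|<\sqrt t\,(x+x')=\sqrt t\,(n+m+1/t)$, which gives (b).

By \eqref{jac}, the function
$\vartheta/\eta^3=2\pi i\,\vartheta(\tau,z)/\partial_z\vartheta(\tau,0)$ has weight
$-1$, index $\frac12$ and trivial character. It is classical that the character
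$\chi$ of the form $\eta^{12/t}$ of weight $6/t$ is trivial on $\Gamma(2t)$.
(For $t=1$, it has order two, and $\Gamma(2)$ is generated by $-1_2$ and two
squares. For $t=2$, use \eqref{dup} and the fact that the
$\theta_{\alpha\beta}(\tau,0)^2$ are forms of weight $1$ on $\Gamma(4)$
\cite[Ch.~I, \S\,9]{Mu}.) So $\psi_t=\eta^{12/t}\cdot\vartheta/\eta^3$ has weight $k$,
index $\frac12$ and character $\chi$.

Apply Lemma~\ref{hecke} with $Q=2t$ and $M=1+2tm$. The matrices there are congruent
to $a\cdot1_2\equiv\pm1_2$ modulo $2t$, and $\chi(-1_2)=(-1)^{6/t}$. So $\chi$ takes
the value $\varepsilon_t(a)$ on them, and summation over $b$ gives
\[
\psi_t|V_M=\sum_{ad=M}\varepsilon_t(a)\,a^{k-1}
\sum_{N',L'}g_t(dN',L')\,q^{aN'/2t}r^{aL'/2}.
\]
Putting $N=aN'$ and $L=aL'$, we recognize the coefficient $F_m$ of $s^{M/2t}$ in
\eqref{S}. Thus $F_m$ has weight $k$, index $\frac12+tm$ and character $\chi$.
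This proves (d).

\emph{Integrality and convergence.} By the formal identity, the coefficients of the
series $\Pi$ in \eqref{Pi} are partial sums of coefficients of the polynomials
$A_{n,m}$ of $S_t$. So they are integers of at most polynomial growth in $n+m$.
Induction on $n+m$ shows that the exponents $f_t(nm,l)$ are integers.

For $0<x<1$ consider the submultiplicative norm
$\|\sum p_{n,l,m}q^nr^ls^m\|=\sum|p_{n,l,m}|\,x^{n+m}$. Fix $x$ so small that
$\|\Pi-1\|<1$. Then $\|\log\Pi\|<\infty$. By M\"obius inversion,
\[
\sum_{n+m>0,\ l}f_t(nm,l)\,q^nr^ls^m
=-\sum_{j\ge1}\frac{\mu(j)}j\,(\log\Pi)(q^j,r^j,s^j).
\]
The $j$-th term has norm at most $x^{j-1}\|\log\Pi\|$. Hence
$\sum|f_t(nm,l)|\,x^{n+m}<\infty$.

Let $x=\exp(-2\pi C)$ and $\operatorname{Im}Z>C\cdot1_2$. If $f_t(nm,l)\ne0$, then
$|l|\le2\sqrt{tnm}+t$ by \eqref{supp}, and so
$|q^nr^ls^m|\le\exp(2\pi t|\operatorname{Im}z|)\,x^{n+m}$. Thus the product converges
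absolutely and locally uniformly in this domain. For small $|\operatorname{Im}z|$ all
monomials in $\Pi$ have modulus less than $1$, so $P_t$ may be multiplied out and
equals $S_t$. The domain is connected, so the equality holds throughout.
\end{proof}

The identities \eqref{main} are now proved. We have not used automorphy in genus
two. For completeness we derive it by Gritsenko's argument \cite{G}. Let
$T=\operatorname{diag}(1,t)$. The paramodular group $\Gamma_t$, which is $Sp_4(\bz)$
for $t=1$, is generated by $J_t=\sm0{T^{-1}}{-T}0$ and the translations of
$(\tau,z,\omega)$ by $\bz\times\bz\times t^{-1}\bz$. Its one-dimensional cusps are
represented by block diagonal matrices. For both facts see \cite[\S\S\,1--2]{IPY}.

\begin{proposition}\label{auto}
$S_t$ is a cusp form of weight $k$ with a character for $\Gamma_t$.
\end{proposition}

\begin{proof}
Consider the group of elements of $Sp_4(\br)$ which, acting in weight $k$, multiply
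$S_t$ by a root of unity. It contains the above translations by \eqref{S}, and the
involution $U:(\tau,z,\omega)\mapsto(t\omega,z,\tau/t)$ by (a). It contains every
$\gamma^*$ of \eqref{star}, since $F_m$ has weight $k$, index $\frac12+tm$ and
character $\chi$. For $\gamma=\sm01{-1}0$ we have $(\gamma^*U)^2=J_t$. So this group
contains $\Gamma_t$. By \eqref{pos}, only positive definite matrices occur in the
Fourier expansion of $S_t$, and block diagonal matrices preserve this property.
\end{proof}

\section{The corrected Kac--Moody algebras and their root multiplicities}

For $\alpha=(n,l,m)\in\br^3$ we write $X^\alpha=q^nr^ls^m$. We give the lattice
$\Lambda=\bz^3$ the hyperbolic form
\[
(\alpha,\alpha')=2ll'-4t(nm'+n'm).
\]
After multiplication of the form by $t$, this is the lattice $M_{II}$ of \cite{GN1}.
The first $t+2$ of the vectors
\[
\delta_1=(1,1,0),\quad\delta_2=(0,-1,0),\quad\delta_3=(0,1,1),\quad\delta_4=(1,3,1)
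\]
have Gram matrix $G_t/t$. From now on $1\le i\le t+2$. Put
\[
\rho=\Bigl(\frac1{2t},\frac12,\frac1{2t}\Bigr),\qquad
\hgt\alpha=-(\rho,\alpha)=2(n+m)-l.
\]
Then $\hgt\delta_i=1$, that is, $\rho$ is a lattice Weyl vector.

Let $W$ be generated by the reflections $w_i$ in the $\delta_i$, and let
$\Cone=\{\lambda:(\lambda,\delta_i)\le0\text{ for all }i\}$. The edges of the cone
$\Cone$ are spanned by the isotropic vectors
\begin{equation}\label{edges}
(1,0,0),\quad(0,0,1),\quad(t,2t,1),\quad(1,2t,t).
\end{equation}
So $\Cone$ defines an ideal triangle or quadrangle in the hyperbolic plane
$V^+/\br_{>0}$, where $V^+$ is the half of the cone $(\lambda,\lambda)<0$ containing
$\rho$. By Poincar\'e's polygon theorem it is a fundamental polygon for $W$, and the
$w_i^2=1$ are defining relations of $W$. Two non-zero vectors of $\Cone$ have negative
product unless they lie on the same edge.

Write $S_t=P_t=\sum_{\lambda\in\rho+\Lambda}c(\lambda)X^\lambda$.

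\begin{proposition}\label{weyl}
We have
\begin{equation}\label{W}
S_t=\sum_{w\in W}\det(w)\sum_{a\in\Cone\cap\Lambda}c(\rho+a)\,X^{w(\rho+a)},
\end{equation}
and for each vector $a_0$ in \eqref{edges},
\begin{equation}\label{iso}
\sum_{j\ge0}c(\rho+ja_0)\,x^j=\prod_{j\ge1}(1-x^j)^{2k-1}.
\end{equation}
\end{proposition}

\begin{proof}
The isometric involutions
\[
\sigma(n,l,m)=(m,l,n),\qquad\kappa(n,l,m)=(n-l+tm,\ 2tm-l,\ m)
\]
fix $\rho$. The group they generate permutes the $\delta_i$ transitively, and also
the vectors \eqref{edges}.

We claim that both preserve $P_t$. For $\sigma$ this is (a). By \eqref{ell}, $\kappa$
preserves the number $f_t(nm,l)$. Since $f_t(N,l)=0$ for $N<0$, it permutes the
non-trivial factors of \eqref{P} with $m>0$. The non-trivial factors with $m=0$
belong to $(n,0,0)$, $(n,1,0)$ and $(n-1,-1,0)$, where $n\ge1$. The map $\kappa$
fixes the first vector and exchanges the other two. This proves the claim.

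The reflection $w_2$ changes the sign of $l$, so it changes the sign of $P_t$ by
\eqref{Pi}. Every $w_i$ is conjugate to $w_2$ under $\langle\sigma,\kappa\rangle$.
Hence $c(w\lambda)=\det(w)c(\lambda)$ for $w\in W$.

If $c(\lambda)\ne0$, then $\lambda$ lies on no mirror of $W$, and $\lambda\in V^+$ by
\eqref{pos}. So $\lambda=w(\rho+a)$ for unique $w\in W$ and $a\in\Lambda$ with all
$(\rho+a,\delta_i)<0$. These products are integers and $(\rho,\delta_i)=-1$, so the
condition means $a\in\Cone$. This proves \eqref{W}.

By transitivity it suffices to prove \eqref{iso} for $a_0=(1,0,0)$. There it says
that the coefficient of $r^{1/2}$ in $\psi_t$ is $q^{1/8}\eta^{2k-1}$, which is clear.
\end{proof}

Let $\geg_t$ be the generalized Kac--Moody superalgebra (see \S\,6) with the
following simple roots:
\begin{enumerate}
\item the real roots $\delta_i$, all even;
\item each non-zero isotropic $a\in\Cone\cap\Lambda$, taken $2k-1$ times (that is,
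$9$ or $3$ times), even;
\item each $a\in\Cone\cap\Lambda$ with $(a,a)<0$, taken $|c(\rho+a)|$ times, even if
$c(\rho+a)<0$ and odd if $c(\rho+a)>0$.
\end{enumerate}
These are the corrections of the algebras \eqref{G} defined in \cite{GN1}.

\begin{theorem}\label{thm3}
The denominator function of $\geg_t$ is the cusp form $S_t$. In particular, that of
$\geg_1$ is $\frac1{64}\Delta_5$. For every $\alpha=(n,l,m)>0$,
\[
\mult\alpha:=\dim(\geg_t)_{\alpha,\bar0}-\dim(\geg_t)_{\alpha,\bar1}=f_t(nm,l).
\]
\end{theorem}

\begin{proof}
The height is positive on the vectors \eqref{edges}, so Statement~\ref{WKB} applies.
A non-empty set of pairwise orthogonal imaginary simple roots is either a single
root of type (3), or a set of roots of type (2) on one edge of $\Cone$. By the choice
of parities in the first case, and by \eqref{iso} in the second, the sets with sum $a$
contribute $c(\rho+a)$ to the inner sum in \eqref{den}. The empty set contributes
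$1=c(\rho)$. So the right hand side of \eqref{den} is \eqref{W}, and
Theorem~\ref{thm2} gives
\[
\prod_{\alpha\in\Delta_+}(1-X^\alpha)^{\mult\alpha}
=\prod_{\alpha=(n,l,m)>0}(1-X^\alpha)^{f_t(nm,l)}.
\]
Every positive root satisfies $(n,l,m)>0$, because the simple roots do. On both sides
the non-trivial factors have positive integral height, and there are finitely many of
each height (on the right, by \eqref{cone}). Induction on the height shows that the
exponents agree.
\end{proof}

\section{Appendix: The denominator identity}

We state the one result on Lie superalgebras which is used above. It enters only in
Theorem~\ref{thm3}.

Let $(\alpha_j)_{j\in I}$ be a countable family of vectors of $\Lambda$, each declared
even or odd, with $(\alpha_j,\alpha_{j'})\le0$ for $j\ne j'$. Assume that the members of
positive square are the $\delta_i$ and are even. The other members are called
imaginary. Assume also that no odd member is isotropic, and that the numbers
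$\hgt\alpha_j$ are positive and take each value finitely often.

The superalgebra $\geg$ with these simple roots is generated by the even abelian
subalgebra $H=\Lambda\otimes\br$ and elements $e_j,f_j$ having the parity of $\alpha_j$.
The relations are
\[
[h,e_j]=(h,\alpha_j)e_j,\qquad[h,f_j]=-(h,\alpha_j)f_j,\qquad[e_j,f_j]=\alpha_j,
\]
for $h\in H$, together with $[e_j,f_{j'}]=0$ for $j\ne j'$, and
\begin{gather*}
(\operatorname{ad}e_j)^{1-(\alpha_j,\alpha_{j'})}e_{j'}
=(\operatorname{ad}f_j)^{1-(\alpha_j,\alpha_{j'})}f_{j'}=0
\quad\text{if }(\alpha_j,\alpha_j)=2,\ j\ne j',\\
[e_j,e_{j'}]=[f_j,f_{j'}]=0\quad\text{if }(\alpha_j,\alpha_{j'})=0.
\end{gather*}
It is graded by $\Lambda$, with $\deg e_j=\alpha_j=-\deg f_j$. Let $\Delta_+$ be the set
of its roots of positive height.

\begin{statement}[Weyl--Kac--Borcherds identity; \cite{Bo1}, and \cite{R1}, \cite{R2}
for superalgebras]\label{WKB}
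We have
\begin{equation}\label{den}
X^\rho\prod_{\alpha\in\Delta_+}(1-X^\alpha)^{\mult\alpha}
=\sum_{w\in W}\det(w)\sum_J(-1)^{|J_{\bar0}|}\,
X^{w(\rho+\sum_{j\in J}\alpha_j)}.
\end{equation}
Here $J$ runs over the finite subsets of $I$ which index pairwise orthogonal imaginary
simple roots, and $J_{\bar0}$ is the set of even elements of $J$.
\end{statement}

The common value of the two sides is the denominator function of $\geg$.

\end{document}
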